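\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\UU}{{\bf U}}
\newcommand{\VV}{{\bf V}}
\newcommand{\KK}{{\bf K}}
\newcommand{\PP}{{\bf P}}
\newcommand{\tl}{\tilde}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Proposition}
\newtheorem*{gluing}{Gluing Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\large Rigidity of multicritical maps by averaging hyperbolic area}\\[2mm]
Claude. Autonomous unpublished manuscript
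\end{center}

\begin{abstract}
We average Ye's hyperbolic area inequality along an orbit to obtain complex bounds for multicritical maps. This proves the rigidity theorem of Peng and Tan without the KSS nest and without the Kahn--Lyubich covering lemma.
\end{abstract}

\section{Introduction}

A rigidity theorem says that the combinatorics of a holomorphic map determines it up to a quasi-conformal (qc) change of coordinate. For maps with disconnected Julia sets the question comes down to the following one.

\medskip
\noindent{\bf Extension problem.} Two maps are qc-conjugate outside their filled Julia sets. Does the conjugacy extend quasi-conformally across these sets?
\medskip

The basic tool is the puzzle of Branner and Hubbard \cite{BH} and Yoccoz \cite{Hu}, whose estimates are designed for one simple critical point. Kahn and Lyubich handled a critical point of any degree by means of their covering lemma \cite{KL1,KL2}, and Avila, Kahn, Lyubich and Shen \cite{AKLS} turned the resulting bounds into a rigidity theorem. For several critical points, the covering lemma is applied to the enhanced nest, or KSS nest, of Kozlovski, Shen and van Strien \cite{KSS}. This was done by Kozlovski and van Strien \cite{KS} and by Qiu and Yin \cite{QY}; see also \cite{PQRTY,CDKS}. With these bounds Zhai \cite{Z} treated rational maps with Cantor Julia sets. Peng and Tan \cite{PT} solved the extension problem for multicritical maps, under a necessary condition at the preperiodic critical components.

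In 2026 Ye \cite{Ye} reproved Sullivan's no-wandering-domain theorem from the fact that a puncture adds at most $2\pi$ to hyperbolic area. His method has since given\\
(i) zero area for certain subsets of Julia sets \cite{Pe,Li};\\
(ii) a short proof of the covering lemma, due to Drach \cite{Dr}.\\
The shortest route to the theorem of Peng and Tan that we know of in the literature combines (ii) with the KSS nest and its estimates on degrees and return times.

Here we prove the theorem using neither the nest nor the covering lemma. The main new point is an area estimate. Let $L$ be a puzzle piece of depth $N$ to which no orbit returns in fewer than $N/4$ steps, and let $E$ be a domain of the eighth return to $L$. The $N$ maps $f^N,\dots,f^{2N-1}$ have only $O(N)$ critical values altogether, and they send $E$ to sets with bounded overlap. Averaging Ye's inequality over these maps bounds the hyperbolic area of $E$ in $L$ by a constant. No previous control of the geometry is needed. Two short combinatorial lemmas and a length-area argument then give
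\[
w_{n+1}\le C\,(1+\sqrt{w_n}\,)
\]
for the reciprocal moduli $w_n$ of a sequence of annuli free of the relevant postcritical set. Hence the $w_n$ are bounded.

Several ingredients are borrowed. Lemma \ref{ye} is Ye's. Bounding moduli by hyperbolic length and area is the method of \cite{Dr}. Lemma \ref{gap} replaces the operators $\mathcal A,\mathcal B$ of \cite{KSS} and keeps their idea of taking a last univalent pullback. The counting in Lemmas \ref{structure} and \ref{long} adapts an argument of Morse and Hedlund \cite{MH}. The passage from bounds to rigidity is a shortened form of the one in \cite{PT}, with the Spreading Principle of \cite{KSS} and a lifting lemma from \cite{AKLS}. We prove all of these, and assume only classical facts about conformal and qc maps.

Section 2 states the results. Section 3 proves an extension criterion, and section 4 constructs the conjugacy outside the filled Julia set. In sections 5 and 6 we deduce the remaining statements from the complex bounds, which we call Main Proposition. Section 7 proves Main Proposition.

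\section{Statement}

\begin{center}
\fbox{\parbox{0.9\textwidth}{{\bf The set-up.} The open sets $\UU\Subset\VV\subset\C$ are finite unions of Jordan domains with disjoint closures. The map $f:\UU\to\VV$ is proper and holomorphic, and its critical points all belong to
\[\KK=\{z\in\UU\mid f^n(z)\in\UU\text{ for all }n\ge0\}.\]}}
\end{center}

In \cite{PT} it is also required that each component of $\VV$ be a quasi-disk containing at most one critical component of $\KK$. We shall not need this.

Let $\PP$ be the union of the forward orbits of the critical values, and let $\KK(x)$ be the component of $\KK$ containing $x$. A component is \emph{critical} if it contains a critical point. It is \emph{captured} if some iterate of $f$ maps it onto a periodic critical component. The components of $f^{-n}(\VV)$ are the \emph{(puzzle) pieces of depth} $n$. We write $|Q|$ for the depth of a piece $Q$, and $P_n(x)$ for the piece of depth $n$ containing $x\in\KK$.

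Let $\tl f:\tl\UU\to\tl\VV$ be a second map in the set-up. The two maps are \emph{c-equivalent} if there are orientation preserving homeomorphisms $h_0,h_1:\ol\VV\to\ol{\tl\VV}$, isotopic rel $\partial\VV\cup\PP$, such that
\[
h_1(\UU)=\tl\UU,\qquad h_1(\PP)=\tl\PP,\qquad \tl f\circ h_1=h_0\circ f\ \text{ on }\UU,
\]
and $h_1$ is qc on $\ol\VV\sm\UU$.\footnote{At $\partial\UU$ this means that $h_1|_{\ol\VV\sm\UU}$ is the restriction of a qc map defined near $\partial\UU$. By reflection, this follows from quasi-conformality in the interior when the pieces are quasi-disks, as they are taken to be in \cite{PT}.}

A \emph{qc-conjugacy off $\KK$} is a qc homeomorphism $H:\VV\sm\KK\to\tl\VV\sm\tl\KK$ which carries $\UU\sm\KK$ onto $\tl\UU\sm\tl\KK$ and satisfies $H\circ f=\tl f\circ H$ there. A qc homeomorphism $\VV\to\tl\VV$ is a \emph{qc-conjugacy off $\inter\KK$} if it satisfies this equation on $\UU\sm\inter\KK$, and a \emph{qc-conjugacy} if it does so on $\UU$.

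Let $H$ be a qc-conjugacy off $\KK$. It preserves escape times, and $Q\sm\KK$ is connected for every piece $Q$. So $H(Q\sm\KK)=\tl Q\sm\tl\KK$ for a unique piece $\tl Q$ of $\tl f$. The bijection $Q\mapsto\tl Q$ preserves depths, inclusions, the dynamics on pieces and its degrees. Since $H$ is qc near $\partial Q$, it induces a quasi-symmetric boundary map in Riemann coordinates. Therefore
\[
\kappa(Q)=\inf\{\text{dilatation of }h\mid h:Q\to\tl Q\text{ is qc with the boundary values of }H\}
\]
is finite.

\begin{theorem}\label{spread}
Let $H$ be a qc-conjugacy off $\KK$, and suppose that there is a constant $C$ with the following property.

$(\ast)$ For every $n$ there is a finite union $W$ of pieces, containing all critical points, such that each $x\in\KK$ whose orbit meets $W$ lies in a piece $Q$ with $|Q|\ge n$ and $\kappa(Q)\le C$.

Then $H$ extends to a qc-conjugacy off $\inter\KK$.
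\end{theorem}

\begin{theorem}\label{points}
Every component of $\KK$ that is not captured is a point.
\end{theorem}

The next statement is the main theorem of \cite{PT} (Theorem 2.3 in the arXiv version).

\begin{theorem}\label{rigidity}
Let $f,\tl f$ be maps in the set-up.

(a) If they are c-equivalent, there is a qc-conjugacy off $\KK$.

(b) Let $H$ be a qc-conjugacy off $\KK$. Assume that $\sup_n\kappa(P_n(c))<\infty$ for each critical point $c$ with $\KK(c)$ captured. Then $H$ extends to a qc-conjugacy off $\inter\KK$. Suppose in addition that, on the preperiodic components $E$ of $\KK$ with non-empty interior, the maps $H|_{\partial E}$ extend to a conjugacy that is qc inside each $E$. Then $H$ extends to a qc-conjugacy between $f$ and $\tl f$.
\end{theorem}

\section{Proof of Theorem \ref{spread}}

If $f^t(Y)=Q$ for pieces $Y$ and $Q$, we call $Y$ a \emph{pullback} of $Q$ and write $Y\to Q$ for the proper map $f^t|_Y$. When this map is conformal, so is $\tl Y\to\tl Q$, and $\kappa(Y)=\kappa(Q)$. Let $\deg Y$ be the degree of $f^{|Y|}$ on $Y$. Let $b$ be the number of critical points counted with multiplicity, and put $\delta=2^b$. For Jordan domains $B\Subset A$, write $\md(A,B)$ for the modulus of $A\sm\ol B$. We use three elementary facts throughout.

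\smallskip
(P1) Pieces are Jordan domains whose boundaries avoid $\KK$, and there are finitely many of each depth. Either two distinct pieces have disjoint closures, or the deeper one is compactly contained in the other. Moreover $\bigcap_nP_n(x)=\KK(x)$.

\smallskip
(P2) Let $g:Y\to Q$ be a proper holomorphic map of degree $d$ between Jordan domains, and let $Q^-\Subset Q$ be a Jordan domain. By the Riemann--Hurwitz formula, $Y^-=g^{-1}(Q^-)$ is connected if and only if $Q^-$ contains all critical values of $g$. In that case $\md(Y,Y^-)=\md(Q,Q^-)/d$. In particular, when $Y,Q,Q^-$ are pieces, this condition on critical values passes from $f$ to $\tl f$.

\smallskip
(P3) Let $t$ be the first positive time at which the orbit of $x\in\KK$ enters a piece $Q$. The \emph{landing domain} of $x$ to $Q$ is $L=P_{|Q|+t}(x)$. For $0<j<t$ the piece $f^j(L)$ is deeper than $Q$ and not contained in it, hence disjoint from it. The pieces $L,\dots,f^{t-1}(L)$ are pairwise disjoint, because $f^i(L)\subset f^j(L)$ with $i<j<t$ would give $f^{t-j+i}(L)\subset Q$. So they meet each critical point at most once, and $L\to Q$ has degree at most $\delta$.

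\smallskip
We also use the following classical result of Rickman; see \cite[Chapter I, Lemma 2]{DH}.

\begin{gluing}
Let $O\subset\C$ be open, $X\subset O$ compact, and $\varphi,\Phi:O\to\C$ homeomorphisms onto their images. If $\varphi$ is qc, $\Phi$ is qc on $O\sm X$, and $\Phi=\varphi$ on $X$, then $\Phi$ is qc and $D\Phi=D\varphi$ almost everywhere on $X$.
\end{gluing}

\begin{lemma}\label{bounded}
If $\liminf_n\deg P_n(x)<\infty$, then $\KK(x)=\{x\}$.
\end{lemma}

\begin{proof}
In each component $V$ of $\VV$ fix a Jordan domain $V^-\Subset V$ containing $\KK\cap V$. It contains the critical values of every pullback $Y\to V$. By (P2), arbitrarily deep pieces contain annuli that surround $\KK(x)$ and have moduli bounded below. Infinitely many of these annuli are pairwise disjoint, and Gr\"otzsch's inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
We may assume that $H$ is $C$-qc. Fix $n\ge1$ and take $W$ from $(\ast)$. Let $X$ be the compact set of points of $\KK$ whose orbits avoid $W$. Choose $N\ge n$ exceeding the depths of the pieces of $W$. Every piece of depth at least $N$ that contains a critical point lies in $W$. So for $x\in X$ and $m\ge N$, the piece $P_m(x)$ is a conformal pullback of a piece of depth $N$. Hence $\kappa(P_m(x))\le C'$, with $C'$ independent of $x$ and $m$, and $\KK(x)=\{x\}$ by Lemma \ref{bounded}.

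The set $X$ has zero area. Indeed, in each piece $P$ of depth $N$ fix a Jordan domain $P'\Subset P$ containing $\KK\cap P$. By Koebe's theorem, the pullbacks of these domains to a point $x\in X$ have bounded shape, and a definite proportion of each lies outside $\KK$. They shrink to $x$, so $x$ is not a density point of $X$.

Given $m\ge N$, cover $X$ by the pieces $P_m(x)$, $x\in X$, and cover $\KK\sm X$ by the pieces provided by $(\ast)$. Take a finite subcover and keep its maximal elements, which have disjoint closures. Inside each such piece $Q$, replace $H$ by a $(\kappa(Q)+1)$-qc map with the same boundary values. By the Gluing Lemma we obtain a qc homeomorphism $\VV\to\tl\VV$ of dilatation at most $\max\{C,C'\}+1$. It equals $H$ outside $f^{-n}(\VV)$, and it is $(C+1)$-qc outside the closure of $\bigcup_{x\in X}P_m(x)$. These closures decrease to $X$. So a subsequential limit $H_n$ as $m\to\infty$ is qc on $\VV$ and $(C+1)$-qc off $X$. As $X$ has zero area, $H_n$ is $(C+1)$-qc.

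A subsequential limit of the $H_n$ is a qc homeomorphism $\VV\to\tl\VV$ extending $H$. It is a conjugacy on $\UU\sm\inter\KK$ by continuity.
\end{proof}

\section{Proof of Theorem \ref{rigidity} (a)}

This is the usual pullback argument. Let $h_t$, $0\le t\le1$, be the given isotopy. The equation $\tl f\circ h_1=h_0\circ f$ shows that $h_0$ maps the critical values of $f$ onto those of $\tl f$, and the isotopy is stationary on them. So it lifts to an isotopy $h_{1+t}:\UU\to\tl\UU$ starting at $h_1$, with $\tl f\circ h_{1+t}=h_t\circ f$. The lift is stationary on $\partial\UU$ and on $f^{-1}(\PP)\supset\PP$. Extend it by $h_1$ outside $\UU$, and repeat. We get homeomorphisms $h_n$, $n\ge1$, which map $f^{-n}(\VV)$ onto $\tl f^{-n}(\tl\VV)$ and satisfy
\[
\tl f\circ h_{n+1}=h_n\circ f\ \text{ on }\UU,\qquad h_{n+1}=h_n\ \text{ outside }f^{-n}(\VV).
\]
Thus $H=\lim h_n$ is a homeomorphism $\VV\sm\KK\to\tl\VV\sm\tl\KK$ conjugating $f$ to $\tl f$.

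On $\VV\sm\UU$ the map $H$ equals $h_1$, and on $\UU\sm\ol{f^{-2}(\VV)}$ it is a lift of $h_1|_{\VV\sm\ol\UU}$. By the Gluing Lemma it is qc on the open set $\VV\sm\ol{f^{-2}(\VV)}$. Every point of $\VV\sm\KK$ is sent into this set by a locally conformal iterate of $f$. So $H$ is qc everywhere, with the same bound. \qed

\section{Proof of Theorem \ref{points}}

Fix $x\in\KK$. Call a piece \emph{marked} if the orbit of $x$ visits it infinitely often, and set
\[
\Lambda=\omega(x)=\{y\in\KK\mid P_n(y)\text{ is marked for all }n\}.
\]
This set is compact, $f(\Lambda)\subset\Lambda$, and a piece is marked exactly when it meets $\Lambda$. Choose $N_0\ge1$ so that, for every critical point $c\notin\Lambda$, the piece $P_{N_0}(c)$ is not marked and the orbit of $x$ meets it only at points of $\KK(c)$.

\begin{lemma}\label{values}
Let $Q^-\Subset Q$ be pieces with $|Q|\ge N_0$ and $\Lambda\cap Q\subset Q^-$, and let $g:Y\to Q$ be a pullback. Suppose that $Y$ is marked, or that $x\in Y$ and $g(x)\in Q^-$. Then all critical values of $g$ lie in $Q^-$. Consequently $g^{-1}(Q^-)$ is a single piece, and it contains $\Lambda\cap Y$.
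\end{lemma}

\begin{proof}
Write $g=f^t|_Y$. A critical value has the form $f^{t-j}(c)$, where $c\in f^j(Y)$ is a critical point and $0\le j<t$. If $c\in\Lambda$, this value lies in $\Lambda\cap Q$. If $c\notin\Lambda$, then $Y$ is not marked, since $f^j(Y)\subset P_{N_0}(c)$. So $x\in Y$ and $f^j(x)\in\KK(c)$, and the value lies in $\KK(g(x))\subset Q^-$. The last assertion follows from (P2).
\end{proof}

\begin{main}
Suppose that $\deg P_n(x)\to\infty$ and that $\KK(x)$ is not captured. Then there are constants $D,\mu>0$ and marked pieces $Q_n^-\Subset Q_n$, with $N_0\le|Q_0|<|Q_1|<\cdots$, such that for all $n\ge0$:

(i) $\Lambda\cap Q_n\subset Q_n^-$;

(ii) an iterate $g_n$ of $f$ maps $Q_{n+1}$ onto $Q_n$ with degree at most $D$, and maps $Q_{n+1}^-$ into $Q_n^-$;

(iii) $\md(Q_n,Q_n^-)\ge\mu$.

\noindent Given a qc-conjugacy off $\KK$, we may also arrange that $\md(\tl Q_n,\tl Q_n^-)\ge\mu$.
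\end{main}

We prove this in section 7. For such a point $x$, let $t$ be the first positive time at which its orbit enters $Q_n^-$, and put $Z_n(x)=P_{|Q_n|+t}(x)$. By Lemma \ref{values}, the full preimage of $Q_n^-$ in $Z_n(x)$ is the landing domain of $x$ to $Q_n^-$. Together with (P3), this gives:
\begin{equation}\label{Z}
Z_n(x)\to Q_n\text{ has degree at most $\delta$, and its critical values lie in }Q_n^-.
\end{equation}

\begin{proof}[Proof of Theorem \ref{points}]
Suppose that $\KK(x)$ is not captured. By Lemma \ref{bounded} we may assume that $\deg P_n(x)\to\infty$. By \eqref{Z} and (P2), each $Z_n(x)$ contains an annulus of modulus at least $\mu/\delta$ surrounding $\KK(x)$. Since $|Z_n(x)|\to\infty$, the component $\KK(x)$ is a point, as in Lemma \ref{bounded}.
\end{proof}

\begin{remark}
Peng and Tan also show, by surgery, that $\inter\KK$ has no wandering components. We do not need this, but it follows from Theorem \ref{points}. A periodic critical component $\KK(c)$ of period $p$ is the filled Julia set of the polynomial-like map $P_{n+p}(c)\to P_n(c)$ for large $n$, so the straightening theorem \cite{DH} and Sullivan's theorem \cite{Su} apply.
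\end{remark}

\section{Proof of Theorem \ref{rigidity} (b)}

Let $\D_r=\{|z|<r\}$, $\D=\D_1$ and $\T=\partial\D$. Given $0<r_0<r<1$, call a qc homeomorphism of $\D$ \emph{centred} if it is a rotation on $\D_r$. Every quasi-symmetric map of $\T$ has a centred extension: take a smooth qc extension and correct it by a compactly supported diffeomorphism.

\begin{lemma}[{cf.\ \cite[Lemma 3.2]{AKLS}}]\label{lift}
For every $D$ there is $M_0=M_0(D,r_0,r)$ with the following property. Let $g,\tl g$ be Blaschke products of the same degree $d\le D$, fixing $0$, with critical values in $\ol{\D_{r_0}}$. Let $\xi$ be centred and $M$-qc, and let $\eta$ be a homeomorphism of $\T$ with $\tl g\circ\eta=\xi\circ g$ on $\T$. Then $\eta$ has a centred $\max\{M,M_0\}$-qc extension.
\end{lemma}

\begin{proof}
If $d=1$, take $\tl g^{-1}\circ\xi\circ g$. Let $d\ge2$. Both $g$ and $\tl g$ are coverings over the annulus $\{r_0<|w|\le1\}$, which $\xi$ preserves. So $\eta$ extends to an $M$-qc lift $\xi'$ of $\xi$ over this annulus. The analytic Jordan domains $\Delta=g^{-1}(\D_r)$ and $\tl\Delta=\tl g^{-1}(\D_r)$ contain $\ol{\D_r}$, by the Schwarz lemma. On $\partial\Delta$ the map $\xi'$ is a branch of $\tl g^{-1}\circ(\lambda g)$ with $|\lambda|=1$. Extend this boundary map to a diffeomorphism $\ol\Delta\to\ol{\tl\Delta}$ equal to the identity on $\D_r$, and use $\xi'$ outside $\Delta$.

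It remains to bound the dilatation in $\Delta$. By (P2), the zeros of $g$, including $0$, are separated from $\T$ by an annulus of modulus at least $\log(1/r_0)/(2\pi D)$. So they stay in a fixed compact subset of $\D$, and likewise for $\tl g$. Hence the data ($g$, $\tl g$, $\lambda$, branch) range over a compact set. The two curves and the boundary map depend $C^1$-continuously on the data, so the diffeomorphism can be chosen with locally bounded dilatation. Compactness gives $M_0$.
\end{proof}

\begin{lemma}\label{kappa}
For every $D'$, the function $\kappa$ is bounded

(1) on the pieces $Y$ with $\deg Y\le D'$;

(2) in the situation of Main Proposition, on the pullbacks $Y\to Q_n$, $n\ge0$, of degree at most $D'$ with critical values in $Q_n^-$.
\end{lemma}

\begin{proof}
We start with (2). By (ii) and compactness, there are points $z_n\in\ol{Q_n^-}$ with $g_n(z_{n+1})=z_n$ for all $n$. Identify $(Q_n,z_n)$ conformally with $(\D,0)$. By (iii), all the sets $Q_n^-$ then lie in one disk $\D_{r_0}$ with $r_0<1$. Identify $Y$ with $\D$ so that $0$ is a preimage of $z_n$. Do the same for $\tl f$, enlarging $r_0$ if necessary, and fix $r\in(r_0,1)$. By Lemma \ref{values}, the maps in the chain
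\[
Y\to Q_n\to\cdots\to Q_0
\]
become Blaschke products fixing $0$, of bounded degree, with critical values in $\D_{r_0}$. By (P2) so do their counterparts for $\tl f$. Choose once and for all a centred $M$-qc extension of the boundary values of $H$ on $Q_0$. Applying Lemma \ref{lift} to each arrow in turn gives $\kappa(Y)\le\max\{M,M_0\}$.

For (1), apply the same argument to the single arrow $Y\to V$, where $V$ is one of the finitely many pieces of depth $0$. The critical values lie in the fixed compact sets $\KK\cap V$ and $\tl\KK\cap\tl V$.
\end{proof}

From now on assume the hypothesis of Theorem \ref{rigidity} (b). We say that a landing domain $L$ with landing time $t$ \emph{passes through} the critical points contained in $L,\dots,f^{t-1}(L)$.

\begin{lemma}\label{good}
There is a constant $C$ such that every critical point $c$ lies in arbitrarily deep pieces $Z$ with the following property: $\kappa(Z)\le C$, and $\kappa(L)\le C$ for every landing domain $L$ to $Z$ that passes only through critical points in $\omega(c)$.
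\end{lemma}

\begin{proof}
It suffices to find a constant for each $c$.

If $\liminf\deg P_n(c)<\infty$, take pieces $Z\ni c$ of bounded degree. Then $\deg L\le\delta\deg Z$, and Lemma \ref{kappa} (1) applies.

If $\KK(c)$ is captured, take any piece $Z\ni c$. The set $\omega(c)$ is a cycle of captured components. The first piece in the orbit of $L$ that contains a critical point is therefore some $P_m(c')$ with $\KK(c')$ captured. Then $\kappa(L)=\kappa(P_m(c'))$, which is bounded by hypothesis, as is $\kappa(Z)$.

In the remaining case, apply Main Proposition to $x=c$ and take $Z=Z_n(c)$. By \eqref{Z}, the map $L\to Z\to Q_n$ has degree at most $\delta^2$. Its critical values come from $Z\to Q_n$ or belong to $\omega(c)\cap Q_n$, so they lie in $Q_n^-$. Lemma \ref{kappa} (2) applies to $Z$ and to $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity} (b)]
We verify $(\ast)$. For critical points $c,c'$, write $c\leadsto c'$ if the orbit of $f(c)$ meets every piece containing $c'$. This relation is transitive, and $c\leadsto c'\leadsto c$ implies $c'\in\omega(c)$. Enumerate the critical points so that $c_j\leadsto c_i$ with $j>i$ implies $c_i\leadsto c_j$. We may assume $n$ so large that $c\leadsto c'$ whenever the orbit of $f(c)$ meets $P_n(c')$. Choose pieces $W_i\ni c_i$ as in Lemma \ref{good}, with
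\[
n\le|W_1|\le|W_2|\le\cdots,
\]
and let $W$ be their union.

Suppose that the orbit of $x\in\KK$ meets $W$, and let $i$ be the least index for which it meets $W_i$. If $x\in W_i$ we are done. Otherwise let $L$ be the landing domain of $x$ to $W_i$, and suppose that it passes through $c_j\in f^k(L)$. If $j\le i$, then $f^k(L)\subset W_j$, contradicting the minimality of $i$ or of the landing time. So $j>i$. The orbit of $f(c_j)$ meets $W_i$, so $c_j\leadsto c_i$, hence $c_i\leadsto c_j$, hence $c_j\in\omega(c_i)$. Lemma \ref{good} gives $\kappa(L)\le C$. Thus $(\ast)$ holds, and by Theorem \ref{spread} the map $H$ extends to a qc-conjugacy off $\inter\KK$, still denoted by $H$.

For the last assertion, let $E_1,E_2,\dots$ be the components of $\KK$ with non-empty interior. They are captured, by Theorem \ref{points}. Let $\varphi$ be the given conjugacy on their union. If $f^k(E_i)$ is the first critical component in the orbit of $E_i$, then $f^k$ is conformal near $E_i$ and $\tl f^k$ is conformal near $H(E_i)$. There are finitely many critical components, so the dilatation of $\varphi$ inside $E_i$ is bounded independently of $i$. Replace $H$ by $\varphi$ on $E_1\cup\dots\cup E_m$. By the Gluing Lemma, the resulting homeomorphisms are uniformly qc. Their limit as $m\to\infty$ is the required qc-conjugacy.
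\end{proof}

\section{Proof of Main Proposition}

In this section $x$ satisfies the hypotheses of Main Proposition, and marked pieces, $\Lambda$ and $N_0$ are as in section 5. Let $\rho_\Omega$ be the hyperbolic density of curvature $-1$ on a bounded open set $\Omega$, taken componentwise, and put $\area_\Omega(E)=\int_E\rho_\Omega^2$.

\subsection{Reduction of Main Proposition}

\begin{proposition}\label{key}
There are constants $C,D$ with the following property. Every marked piece $Q$ with $|Q|\ge3N_0$ has marked pullbacks $A\Subset Y$, both of degree at most $D$ over $Q$, such that
\[
|Y|>|Q|,\qquad \Lambda\cap Y\subset A,\qquad \area_Y(A)\le C.
\]
Given a qc-conjugacy off $\KK$, we may also arrange that $\area_{\tl Y}(\tl A)\le C$.
\end{proposition}

The next lemma converts the area bound into a gain of modulus; compare \cite{Dr}.

\begin{lemma}\label{lengtharea}
For Jordan domains $B\Subset A\Subset Y$,
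\[
\frac1{\md(Y,B)}\le18\left(1+\sqrt{\frac{\area_Y(A)}{\md(A,B)}}\,\right).
\]
\end{lemma}

\begin{proof}
Measure lengths and areas with $\rho_Y$. Uniformize $A\sm\ol B$ by a cylinder of circumference $1$ and height $\md(A,B)$. By the Cauchy--Schwarz inequality, some horizontal circle $\gamma$ has length $\ell$ with $\ell^2\le\area_Y(A)/\md(A,B)$. The $1$-neighbourhood of $\gamma$ is covered by at most $1+\ell$ hyperbolic disks of radius $2$, each of area less than $18$. Every curve from $\partial B$ to $\partial Y$ crosses $\gamma$ and then leaves this neighbourhood, so it has length at least $1$ there. Using the restriction of $\rho_Y$ to the neighbourhood as a test metric for extremal length, we get $\md(Y,B)\ge1/(18(1+\ell))$.
\end{proof}

\begin{proof}[Proof of Main Proposition]
Let $(Q_0,Q_0^-)$ be any pair $(Y,A)$ given by Proposition \ref{key}. Having defined $(Q_n,Q_n^-)$, apply the proposition to $Q=Q_n$. Put $Q_{n+1}=Y$, and let $Q_{n+1}^-$ be the preimage of $Q_n^-$ under $A\to Q_n$. By Lemma \ref{values}, this is a piece containing $\Lambda\cap A=\Lambda\cap Y$, which proves (i). Its image under $Y\to Q_n$ is a marked piece deeper than $Q_n^-$, so it lies in $Q_n^-$, which proves (ii).

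Put $w_n=1/\md(Q_n,Q_n^-)$. By (P2) we have $1/\md(A,Q_{n+1}^-)\le Dw_n$. Lemma \ref{lengtharea} now gives
\[
w_{n+1}\le18\bigl(1+\sqrt{CD\,w_n}\,\bigr).
\]
So the sequence $w_n$ is bounded, which proves (iii). The same inequality holds for the corresponding pieces of $\tl f$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $p(n)$ be the number of marked pieces of depth $n$.

\begin{lemma}\label{structure}
(1) For each $D$, only finitely many pieces $Y$ with $\deg Y\le D$ meet the orbit of $f(x)$. In particular, only finitely many are marked.

(2) For each marked piece $Q$ there is $T$ such that every point of $\Lambda$ enters $Q$ at some time in $[1,T]$.

(3) $p(n)>n-N_0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
(1) The landing domain of $x$ to such a piece $Y$ is deeper than $Y$ and has degree at most $\delta D$. Since $\deg P_n(x)\to\infty$, the depth of $Y$ is bounded.

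(2) The landing domains of the points $f^i(x)$, $i\ge1$, to $Q$ have degree at most $\delta\deg Q$. By (1) they are finite in number, so the landing times are bounded by some $T$. For $y\in\Lambda$, the piece $P_{|Q|+T}(y)$ contains some $f^i(x)$, so $y$ enters $Q$ by time $T$ as well.

(3) As $p$ is positive and non-decreasing, it suffices to exclude $p(n+1)=p(n)$ for $n\ge N_0$. If this equality holds, each marked piece $Q$ of depth $n$ contains just one marked piece $Q^-$ of depth $n+1$. Let $Y$ be any marked piece of depth $m\ge n$; it is a pullback of some such $Q$. By Lemma \ref{values}, the preimage of $Q^-$ in $Y$ is the unique marked piece of depth $m+1$ in $Y$. So $\Lambda$ consists of finitely many components of $\KK$.

Choose $z=f^i(x)$ with $i$ so large that the whole orbit of $z$ lies in marked pieces of depth $n+1$. If $Y=P_m(z)$ is marked, then $Y\to Q$ sends $z$ into $Q^-$, so $P_{m+1}(z)$ is marked too. By induction $z\in\Lambda$. Hence $\KK(x)$ is preperiodic. Its cycle contains a critical component, because $\deg P_m(x)\to\infty$. So $\KK(x)$ is captured, contrary to our assumption.
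\end{proof}

The first combinatorial lemma gives a piece whose return times are comparable to its depth.

\begin{lemma}\label{long}
Every marked piece $Q$ with $|Q|\ge3N_0$ has a marked pullback $L\Subset Q$, of degree at most $\delta$ over $Q$, such that $f^j(L)\cap L=\emptyset$ for $0<j<|L|/4$.
\end{lemma}

\begin{proof}
Let $T$ be the largest first return time to $Q$ of a point of $\Lambda\cap Q$, and let $L$ be the landing domain of such a point. We claim that $T\ge|Q|/3$. We may assume $T\le|Q|$. The orbit of a point of $\Lambda\cap Q$ stays in $Q\cup f(Q)\cup\dots\cup f^{T-1}(Q)$, and each of these $T$ sets lies in one piece of depth $|Q|-T$. By Lemma \ref{structure} (2) the orbit visits every marked piece of that depth. So
\[
T\ge p(|Q|-T)>|Q|-T-N_0\ge\tfrac23|Q|-T,
\]
which proves the claim. Hence $|L|=|Q|+T\le4T$, and (P3) concludes.
\end{proof}

The second combinatorial lemma puts all of $\Lambda\cap Y$ into one sub-piece. For a marked piece $L$, let $F$ be the eighth iterate of the first return map to $L$. By Lemma \ref{structure} (2), all iterates of $F$ are defined on $\Lambda\cap L$. A \emph{piece of level $m$} is a marked component of the domain of $F^m$. Thus $L$ has level $0$, and the pieces of each level are disjoint and cover $\Lambda\cap L$. By (P3), a piece of level $m+1$ is compactly contained in a piece of level $m$, and $F$ maps it onto a piece of level $m$ with degree at most $\delta^8$.

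\begin{lemma}\label{gap}
Let $L$ be a marked piece with $|L|\ge N_0$. There are marked pieces $A\Subset Y$ with $\Lambda\cap Y\subset A$, and an iterate of $f$ which maps $Y$ onto $L$ with degree at most $\delta^{64b}$ and maps $A$ onto a piece of level $1$.
\end{lemma}

\begin{proof}
Let $S\subset\Lambda\cap L$ consist of the first eight points, at positive times, at which the orbit of each critical point in $\Lambda$ visits $L$. Then $\#S\le8b$. By the choice of $N_0$, the set $S$ contains all critical values of $F$ on pieces of positive level. The number of pieces of level $m$ that meet $S$ is non-decreasing in $m$ and at most $8b$. So we can fix $m<8b$ such that
\begin{equation}\label{plateau}
\text{each piece of level $m$ contains at most one piece of level $m+1$ meeting $S$.}
\end{equation}

Consider the pieces $Y$ of level $m+1+k$, $k\ge0$, on which $F^k$ is injective. Those of level $m+1$ qualify. Each such $Y$ maps onto $L$ with degree at most $\delta^{8(m+1)}\le\delta^{64b}$, so by Lemma \ref{structure} (1) there are finitely many. Choose one with $k$ maximal. Then $J=F^{k+1}(Y)$ has level $m$.

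Let $A\subset Y$ be any piece of level $m+2+k$. Then $B=F^{k+1}(A)\subset J$ has level $m+1$. By maximality $F^{k+1}$ is not injective on $A$, while $F^k$ is. So $B$ meets $S$. By \eqref{plateau}, the piece $B$ does not depend on $A$ and contains $S\cap J$. In particular it contains all critical values of $F^{k+1}:Y\to J$. By (P2), the preimage of $B$ in $Y$ is connected, so it equals $A$.

Thus $Y$ contains only one piece $A$ of the next level, and $\Lambda\cap Y\subset A$. The required iterate is $F^{m+1+k}$.
\end{proof}

We turn to the area estimate. The following is \cite[Lemma 2.3]{Ye}, for which we give a direct proof.

\begin{lemma}\label{ye}
Let $\Omega$ be a finite disjoint union of Jordan domains, and let $S\subset\Omega$ be finite. Then $\area_{\Omega\sm S}(E\sm S)\le\area_\Omega(E)+2\pi\,\#S$ for every measurable $E\subset\Omega$.
\end{lemma}

\begin{proof}
We may assume $\Omega=\D$. The function $u=\log(\rho_{\D\sm S}/\rho_\D)$ is non-negative, and $\Delta u=\rho_{\D\sm S}^2-\rho_\D^2\ge0$ off $S$. Comparison with an annulus $\{s<|z|<1\}$ shows that $u\to0$ at $\T$. Comparison with a punctured disk shows that $u\le-\log|z-a|+O(1)$ near each $a\in S$. Let $\beta$ be a Blaschke product with simple zeros exactly at $S$. Then $v=u+\log|\beta|$ extends to a subharmonic function on $\D$, tends to $0$ at $\T$, and satisfies $v\ge\log|\beta|$.

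The mean $M(t)$ of $v$ over $|z|=e^t$ is convex in $t<0$ and tends to $0$ as $t\to0$. By Jensen's formula, $M(t)\ge t\,\#S$ for $t$ near $0$. So the slopes of $M$ are at most $\#S$. This says that the total mass of $\Delta v$ is at most $2\pi\,\#S$. Hence $\int_{\D\sm S}(\rho_{\D\sm S}^2-\rho_\D^2)\le2\pi\,\#S$.
\end{proof}

\begin{corollary}\label{average}
Let $\Omega,S,E$ be as above, and let $A\subset Y$ be Jordan domains. For $1\le j\le k$, let $g_j$ be a proper holomorphic map from a domain $Y_j$, with $A\subset Y_j\subset Y$, onto a component of $\Omega$. Suppose that $g_j(A)\subset E$ and that the critical values of $g_j$ lie in $S$. If each point has at most $m$ preimages in $A$ under all the maps $g_j$ together, then
\[
k\,\area_Y(A)\le m\,\bigl(\area_\Omega(E)+2\pi\,\#S\bigr).
\]
\end{corollary}

\begin{proof}
Each $g_j$ is a covering over the complement of $S$. So by the Schwarz lemma,
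\[
\rho_Y\le\rho_{Y_j\sm g_j^{-1}(S)}=(\rho_{\Omega\sm S}\circ g_j)\,|g_j'|\qquad\text{on }Y_j\sm g_j^{-1}(S).
\]
Square, integrate over $A$, sum over $j$, change variables, and apply Lemma \ref{ye}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $L$ from Lemma \ref{long}, and then $A\Subset Y$ from Lemma \ref{gap}. Let $E\subset L$ be the piece of level $1$ onto which $A$ is mapped. Both $Y$ and $A$ are pullbacks of $Q$ of degree at most $D=\delta^{64b+9}$, and $|Y|\ge|L|>|Q|$. It remains to bound the area.

Put $N=|L|$. The visits of any orbit to $L$ are at least $N/4$ apart. Hence the eighth return map on $E$ is $f^s:E\to L$ with $s\ge2N$. For $N\le j<2N$, let $Y_j\subset L$ be the piece of depth $j$ containing $E$. The $N$ maps $f^j|_{Y_j}$ are proper onto components of $\VV$, and they send $E$ into $\UU$. All their critical values lie in
\[
S=\{f^i(c)\mid c\text{ a critical point},\ 1\le i\le2N\},\qquad\#S\le2bN.
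\]
Each of these maps has degree at most $\delta^8$ on $E$, since $j\le s$. If $w\in f^j(E)$, then $f^{s-j}(w)\in L$. The times $s-j$ lie in an interval of length less than $N$, so a given point $w$ lies in $f^j(E)$ for at most four values of $j$. Corollary \ref{average} gives
\[
N\area_L(E)\le4\delta^8\bigl(\area_\VV(\UU)+4\pi bN\bigr),
\]
and therefore
\[
\area_L(E)\le C_1:=4\delta^8\bigl(\area_\VV(\UU)+4\pi b\bigr).
\]
This constant is finite because $\UU\Subset\VV$.

Finally, the map $Y\to L$ has degree at most $d=\delta^{64b}$, has fewer than $d$ critical values, and sends $A$ onto $E$. Corollary \ref{average} with $k=1$ gives
\[
\area_Y(A)\le d\,(C_1+2\pi d).
\]
These estimates use only the depths and degrees of the pieces, their inclusions, and the disjointness in Lemma \ref{long}. All of this is preserved by $Q\mapsto\tl Q$, as is the number $b$. So the same bound holds for $\area_{\tl Y}(\tl A)$, with $\area_{\tl\VV}(\tl\UU)$ in place of $\area_\VV(\UU)$.
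\end{proof}

\end{document}
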